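\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Primeness of $L$-space knots without staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krcatovich's theorem that composite knots in the three-sphere have no $L$-space surgeries. The proof does not use the Ozsv\'ath--Szab\'o structure theorem for the Floer homology of $L$-space knots, whose place is taken by a single factorization of the map $U$. As a further application, we bound from below the rank of the Heegaard Floer homology of surgeries on a connected sum.
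\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A knot $K\subset S^3$ filters the Heegaard Floer complex $CF^-(S^3)$ of \cite{OSdisks}, as was shown by Ozsv\'ath and Szab\'o \cite{OSknot} and by Rasmussen \cite{Ras}. The filtered complex is denoted $CFK^-(K)$, and the homology of its associated graded complex is denoted $HFK^-(K)$. Both are modules over $\F[U]$, where $\F=\Z/2\Z$.

A rational homology sphere $Y$ is an \emph{$L$-space} if $\widehat{HF}(Y,\mathfrak t)$ is one-dimensional for every spin$^c$ structure $\mathfrak t$; equivalently, if $\dim\widehat{HF}(Y)=|H_1(Y;\Z)|$. In \cite[Theorem 1.2]{Krc}, Krcatovich showed that knots with $L$-space surgeries are prime. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Krcatovich]
\label{prime}
If $K_1$ and $K_2$ are nontrivial knots in $S^3$, then $S^3_{p/q}(K_1\#K_2)$ is not an $L$-space for any $p/q\in\Q$.
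\end{theorem}

The original proof constructs a reduced version of $CFK^-$, establishes a connected sum formula for it, and compares the result with the ``staircase'' complexes given by the structure theorem of Ozsv\'ath and Szab\'o \cite[Theorem 1.2]{OSlens}. Baldwin and Vela-Vick \cite{BVV} combine the structure theorem with fiberedness detection and a nonvanishing theorem in the next-to-top Alexander grading. They note that a result of Hedden and Watson \cite{HW} can be used similarly. Boyer, Gordon and Hu \cite{BGH} give a proof through slope detection in toroidal manifolds. The simplest earlier proof that we know is that of Allen, Livingston, Temkin and Wong \cite[Section 3]{ALTW}. They decompose the filtered complex $\widehat{CF}(S^3)$ into bars, and show that a composite knot has bars of both parities. They then extract from the structure theorem, and from its proof, that an $L$-space knot has only even bars.

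In that argument most of the work lies in the structure theorem. It is derived in \cite[Section 3]{OSlens} from the large surgery formula, by an induction on the Alexander grading which alternates between two homological lemmas. We show that all of this can be omitted. If $A_s^-$ denotes the part of $CFK^-(K)$ of filtration level at most $s$, then multiplication by $U$ on $A^-_{s-1}$ factors as
\begin{equation}
\label{factor}
A^-_{s-1}\hookrightarrow A^-_s\xrightarrow{\ U\ }A^-_{s-1}.
\end{equation}
A positive $L$-space surgery makes $U$ injective on homology, so the inclusion is injective on homology as well. Hence $HFK^-(K)$ is made of subquotients of $HF^-(S^3)$, and lies in even gradings. For a composite knot, the K\"unneth sequence forbids this.

Several of these ideas have appeared before. The use of parity to reach a contradiction is Krcatovich's, and Lemma \ref{kunneth} is a module-theoretic form of the count of bars in \cite{ALTW}. The factorization \eqref{factor} is familiar from the study of Rasmussen's local $h$-invariants \cite{Ras}. Gorsky and N\'emethi \cite[Section 2.2]{GN} use the same inclusions to prove the injectivity statement for $L$-space links. Our contribution is the observation that injectivity alone suffices for Theorem \ref{prime}, so that one never has to determine, or even simplify, the complex of an $L$-space knot.

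Unlike the structure theorem, \eqref{factor} applies to every knot. For this reason the argument also measures how far the surgeries are from being $L$-spaces. Write $\delta(K)=\dim\widehat{HFK}(K)$.

\begin{theorem}
\label{bound}
For any knots $K_1,K_2\subset S^3$ and coprime integers $p\neq0$ and $q>0$,
\[
\dim\widehat{HF}\big(S^3_{p/q}(K_1\#K_2)\big)\ \geq\ |p|+\frac q2\big(\delta(K_1)-1\big)\big(\delta(K_2)-1\big).
\]
\end{theorem}

\noindent\textbf{Organization.} Section \ref{prelim} contains the homological algebra. Section \ref{knotfloer} states the general facts about knot Floer homology that we quote, and applies the algebra to connected sums. Section \ref{applications} proves Theorem \ref{prime}, and afterwards Theorem \ref{bound}.

\section{Algebraic preliminaries}
\label{prelim}

By a \emph{free complex} we mean a finitely generated, free, $\Z$-graded $\F[U]$-module $C$, where $U$ has degree $-2$, with an $\F[U]$-linear differential of degree $-1$. Tensor products and $\Tor$ are over $\F[U]$, and dimensions are over $\F$. We write $H_{\odd}$ and $H_{\even}$ for the parts of the homology in odd and even gradings.

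Like any finitely generated graded $\F[U]$-module, $H_*(C)$ is a direct sum of modules $\F[U]$ and $\F[U]/U^a$, $a\geq1$, with homogeneous generators. Each summand lies in a single parity, because $U$ has even degree. Let $r(C)$ be the number of free summands and $t(C)$ the number of torsion summands. Thus $t(C)$ is the dimension of the kernel of $U$ on $H_*(C)$.

For $f=U$ or $f=U+1$, the exact sequence $0\to C\xrightarrow{f}C\to C/fC\to0$ shows that $\dim H_*(C/fC)$ is the sum of the dimensions of the kernel and cokernel of $f$ on $H_*(C)$. Since $U+1$ is invertible on $\F[U]/U^a$, we get
\begin{equation}
\label{uct}
\dim H_*(C/UC)=r(C)+2t(C),\qquad \dim H_*\big(C/(U+1)C\big)=r(C).
\end{equation}

\begin{lemma}
\label{kunneth}
If $C_1$ and $C_2$ are free complexes, then
\[
\dim H_{\odd}(C_1\otimes C_2)\geq t(C_1)\,t(C_2).
\]
\end{lemma}

\begin{proof}
Put $H_i=H_*(C_i)$. In the K\"unneth sequence
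\[
0\to H_1\otimes H_2\to H_*(C_1\otimes C_2)\to\Tor_1(H_1,H_2)\to0,
\]
the injection preserves parity and the surjection reverses it. (As usual, the sequence comes from tensoring $0\to Z\to C_1\xrightarrow{\del}B\to0$ with $C_2$, where $Z$ and $B$ are the free modules of cycles and boundaries. The surjection is induced by $\del\otimes1$.)

Take summands $\F[U]/U^a$ of $H_1$ and $\F[U]/U^b$ of $H_2$, with parities $\epsilon_1$ and $\epsilon_2$. Their tensor product and their $\Tor_1$ are the cokernel and kernel of $U^a$ on $\F[U]/U^b$. Both are nonzero, and both have parity $\epsilon_1+\epsilon_2$. So one of the two contributes to $H_{\odd}(C_1\otimes C_2)$. There are $t(C_1)t(C_2)$ such pairs of summands.
\end{proof}

\section{The knot Floer complex}
\label{knotfloer}

We recall the definitions from \cite{OSknot,Ras}. Fix a Heegaard diagram for $K\subset S^3$, with basepoints $w$ and $z$. The free complex $CFK^-(K)$ carries the Maslov grading, and its differential counts holomorphic disks $\phi$ with weight $U^{n_w(\phi)}$. Its homology is $HF^-(S^3)\cong\F[U]$, which lies in even gradings.

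Each generator $x$ has an Alexander grading $A(x)$. For $s\in\Z$, let $A_s^-$ be the subcomplex spanned by the elements $U^nx$ with $n\geq0$ and $A(x)-n\leq s$. Then
\[
UA_s^-\subseteq A_{s-1}^-\subseteq A_s^-,\qquad\text{and}\qquad A_s^-=CFK^-(K)\ \text{ for } s\gg0.
\]
Put $\widehat A_s=A_s^-/UA_s^-$; this is the complex called $C\{\max(i,j-s)=0\}$ in \cite{OSknot}. As a submodule of finite codimension in $CFK^-(K)$, the complex $A_s^-$ is free and has $r(A_s^-)=1$. By \eqref{uct},
\begin{equation}
\label{hatA}
\dim H_*(\widehat A_s)=1+2t(A_s^-).
\end{equation}

The associated graded complex
\[
G(K)=\bigoplus_s A_s^-/A_{s-1}^-
\]
is the free complex on the same generators which counts only the disks with $n_z(\phi)=0$. Its homology is $HFK^-(K)$. Setting $U=0$ in $G(K)$ gives the complex computing $\widehat{HFK}(K)$. Setting $U=1$ gives the complex $\widehat{CF}(S^3)$ for the basepoint $z$, whose homology is $\F$. By \eqref{uct} again, $r(G(K))=1$ and
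\begin{equation}
\label{hatG}
\delta(K)=1+2t(G(K)).
\end{equation}

\subsection{Sums of knots}

We quote the connected sum formula and the detection of the unknot.

\begin{prop}[Ozsv\'ath--Szab\'o]
\label{sumfacts}
The following hold for knots in $S^3$.
\begin{itemize}
\item[(a)] {\rm\cite[Theorem 7.1]{OSknot}} $CFK^-(K_1\#K_2)$ is filtered chain homotopy equivalent to $CFK^-(K_1)\otimes CFK^-(K_2)$, as a graded complex over $\F[U]$. In particular, $G(K_1\#K_2)\simeq G(K_1)\otimes G(K_2)$.
\item[(b)] {\rm\cite[Theorem 1.2]{OSgenus}} $\widehat{HFK}(K)$ is nonzero in Alexander gradings $\pm g(K)$, where $g$ is the Seifert genus. In particular, $\delta(K)>1$ if $K$ is nontrivial.
\end{itemize}
\end{prop}

\begin{corollary}
\label{oddclass}
For any knots $K_1$ and $K_2$,
\[
\dim HFK^-_{\odd}(K_1\#K_2)\geq\tfrac14\big(\delta(K_1)-1\big)\big(\delta(K_2)-1\big).
\]
If both knots are nontrivial, then $HFK^-_{\odd}(K_1\#K_2)\neq0$.
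\end{corollary}

\begin{proof}
Apply Lemma \ref{kunneth} to $G(K_1)$ and $G(K_2)$, and use \eqref{hatG} and Proposition \ref{sumfacts}.
\end{proof}

\subsection{Surgeries on knots}

We also quote three general facts about surgery. The first two are all that is needed to prove Theorem \ref{prime} for integer slopes.

\begin{prop}[Ozsv\'ath--Szab\'o, Rasmussen]
\label{surgeryfacts}
Let $K$ be a knot in $S^3$.
\begin{itemize}
\item[(a)] {\rm(The exact triangle; see the proof of \cite[Proposition 2.1]{OSlens}.)} For each integer $n>0$,
\[
n+1\leq\dim\widehat{HF}(S^3_{n+1}(K))\leq\dim\widehat{HF}(S^3_n(K))+1.
\]
\item[(b)] {\rm(The large surgery formula, \cite[Theorem 4.4]{OSknot} and \cite{Ras}.)} For each $s\in\Z$ and each sufficiently large integer $N$, there is a spin$^c$ structure $\mathfrak t$ with $H_*(\widehat A_s)\cong\widehat{HF}(S^3_N(K),\mathfrak t)$.
\item[(c)] {\rm(The rank formula of \cite[Proposition 9.6]{OSrat}, with a nonnegative term discarded.)} Let $p\neq0$ and $q>0$ be coprime. Then
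\[
\dim\widehat{HF}(S^3_{p/q}(K))\geq|p|+q\sum_s\big(\dim H_*(\widehat A_s)-1\big),
\]
where the $\widehat A_s$ are the complexes of one of the two knots $K$ and its mirror image.
\end{itemize}
\end{prop}

\section{Applications to $L$-space surgeries}
\label{applications}

The following lemma is our substitute for the structure theorem.

\begin{lemma}
\label{even}
If $U$ is injective on $H_*(A_s^-)$ for every $s$, then $HFK^-_{\odd}(K)=0$.
\end{lemma}

\begin{proof}
By \eqref{factor}, each inclusion $A_{s-1}^-\hookrightarrow A_s^-$ is injective on homology. Composing these inclusions embeds $H_*(A_s^-)$ in $HF^-(S^3)$, so $H_*(A_s^-)$ lies in even gradings. Injectivity also shows, by the long exact sequence of the pair, that $H_*(A_s^-/A_{s-1}^-)$ is a quotient of $H_*(A_s^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $K=K_1\#K_2$ and suppose that $S^3_{p/q}(K)$ is an $L$-space, so that $p\neq0$. The mirror image of $K$ is also a sum of two nontrivial knots. After passing to it if necessary, we have
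\[
\dim H_*(\widehat A_s)=1\qquad\text{for all }s.
\]
Indeed, an integer slope may be assumed positive. Then all larger integer surgeries are $L$-spaces by Proposition \ref{surgeryfacts}(a), and part (b) applies. For any other slope we use part (c), in which every term of the sum is nonnegative by \eqref{hatA}.

By \eqref{hatA}, each $t(A_s^-)$ is zero, so Lemma \ref{even} gives $HFK^-_{\odd}(K)=0$. This contradicts Corollary \ref{oddclass}.
\end{proof}

To obtain the rank bound, we repeat the proof of Lemma \ref{even} while counting dimensions.

\begin{proof}[Proof of Theorem \ref{bound}]
Let $K$ be any knot, and let $\iota:H_*(A_{s-1}^-)\to H_*(A_s^-)$ be induced by inclusion. Composing $\iota$ in either order with the map induced by $U:A_s^-\to A_{s-1}^-$ gives multiplication by $U$. So the kernel of $\iota$ is contained in that of $U$, and the image of $\iota$ contains that of $U$. The long exact sequence of the pair gives
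\begin{align*}
\dim H_{\odd}(A_s^-/A_{s-1}^-)
&=\dim(\coker\iota)_{\odd}+\dim(\ker\iota)_{\even}\\
&\leq\dim\coker\big(U|_{H_{\odd}(A_s^-)}\big)+\dim\ker\big(U|_{H_{\even}(A_{s-1}^-)}\big).
\end{align*}
The space $H_{\odd}(A_s^-)$ is finite-dimensional, because $A_s^-$ has finite codimension in a complex with no odd homology. On this space, therefore, the kernel and cokernel of $U$ have equal dimension. Summing over $s$ and using \eqref{hatA}, we find
\[
\dim HFK^-_{\odd}(K)\leq\sum_s t(A_s^-)=\frac12\sum_s\big(\dim H_*(\widehat A_s)-1\big).
\]
Now let $K$ be $K_1\#K_2$ or its mirror image, as required by Proposition \ref{surgeryfacts}(c). Since mirroring does not change $\delta(K_i)$, that proposition and Corollary \ref{oddclass} give the result.
\end{proof}

\noindent\textbf{Example.} The complex of the right-handed trefoil has generators $a,b,c$, with Maslov gradings $0,-1,-2$, Alexander gradings $1,0,-1$, and $\del b=Ua+c$. For the sum $K$ of two such trefoils, consider $\xi=a\otimes b+b\otimes a\in A_1^-$. We have
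\[
\del\xi=a\otimes c+c\otimes a\in A_0^-,
\]
so $\xi$ is an odd cycle in $G(K)$. The class of $\del\xi$ in $H_*(A_0^-)$ is nonzero, since $A_0^-$ has no elements of Maslov grading $-1$. It is killed by $U$, since $U\xi\in A_0^-$. This is the torsion which rules out positive $L$-space surgeries. For this knot $\dim\widehat{HF}(S^3_N(K))=N+2$ when $N$ is large (see \cite{Binns}), so equality can occur in Theorem \ref{bound}.

\end{document}
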